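\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\rk}{\underline{\rm rank}\,}
\newcommand{\dv}{\underline{\dim}\,}
\newcommand{\ff}{\boldsymbol{f}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sI}{\mathsf{I}}

\begin{document}
\title[Folding and $\tau$-locally free modules]{Folding in arbitrary characteristic and rank vectors of $\tau$-locally free modules}
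\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be the algebra attached by Geiss, Leclerc and Schr\"oer to a symmetrizable Cartan matrix $C$. For a finite cyclic group of any order and any infinite field, we categorify the folding projection by an exact functor from representations of a quiver to $\tau$-locally free $H$-modules. This was known for cyclic $p$-groups in characteristic $p$. Over every field and for every $C$, we prove that each positive root is the rank vector of an indecomposable $\tau$-locally free $H$-module. We also determine exactly when all such rank vectors are roots. This decides the root conjecture of Geiss, Leclerc and Schr\"oer for every Cartan matrix, symmetrizer and orientation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The background}

Let $\K$ be a field. A \emph{Cartan triple} $(C,D,\Omega)$ consists of a symmetrizable generalized Cartan matrix $C$ of size $n$, a symmetrizer $D={\rm diag}(c_1,\dots,c_n)$ and an acyclic orientation $\Omega$. Geiss, Leclerc and Schr\"oer \cite{GLS1} attach to it a finite dimensional $\K$-algebra $H=H(C,D,\Omega)$. Write $\mathcal R(H)$ for the set of rank vectors of indecomposable $\tau$-locally free $H$-modules, and $\Phi^+(C)$ for the set of positive roots. They prove the equality
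\begin{equation}\label{equ:GLS}
\mathcal R(H)=\Phi^+(C)
\end{equation}
in Dynkin type, and conjecture it in general \cite[Conjecture~5.3]{GLS2}.

Every Cartan triple comes from an acyclic quiver $\Delta$ with an action of a finite cyclic group $G$. The \emph{folding projection} $\ff$ maps the root lattice of $\Delta$ onto that of $C$. Chen and Wang \cite[Theorem~C]{CW} lift $\ff$ to a functor from $\K\Delta$-modules to $\tau$-locally free $H$-modules, provided that ${\rm char}(\K)=p$ and $G$ is a $p$-group. Under these assumptions, and for $\K$ algebraically closed, they deduce $\Phi^+(C)\subseteq\mathcal R(H)$. They also ask whether (\ref{equ:GLS}) holds. Their method is a Morita equivalence between $H$ and a skew group algebra, and it forces every $c_i$ to be a power of $p$.

Further progress has concerned affine types. Huang, Lin and Su \cite{HLS} prove (\ref{equ:GLS}) in type $\widetilde C_n$ with minimal symmetrizer. Lin and Su \cite{LS} prove $\Phi^+(C)\subseteq\mathcal R(H)$ for affine $C$, and find counterexamples to (\ref{equ:GLS}) in types $\widetilde B_n$, $\widetilde{CD}_n$, $\widetilde F_{41}$ and $\widetilde G_{21}$. Dong, Lin, Lu and Ruan \cite{DLLR} compute $\mathcal R(H)$ when $C$ is affine and $H$ is representation-tame.

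\subsection{The main results}

We use the following setup, which is that of \cite{CW} without its arithmetic assumptions.

\medskip
\noindent{\bf Setup $(\clubsuit)$.} A finite cyclic group $G=\langle\sigma\rangle$ acts on a finite acyclic quiver $\Delta$, and $G_\rho=G_a\cap G_b$ for each arrow $\rho\colon a\to b$. Let $\pi\colon\Delta_0\to\Delta_0/G=\{1,\dots,n\}$ be the projection. Let $d_i$ be the size of the orbit $i$, and $N_{ij}$ the number of arrows joining the orbits $i$ and $j$. The associated Cartan triple has $c_i=|G|/d_i$, $c_{ij}=-N_{ij}/d_j$ for $i\neq j$, and the induced orientation. The map $\ff$ sends the simple root at $a$ to the simple root $\alpha_{\pi(a)}$.

\medskip
The first result removes the restrictions on the characteristic and on the order of $G$. We write $P(-)$ and $I(-)$ for the indecomposable projective and injective modules.

\medskip
\noindent{\bf Theorem A.} \emph{In Setup $(\clubsuit)$, assume that $\K$ is infinite. There is an exact faithful functor $\Theta\colon\K\Delta\text{-}{\rm mod}\to H\text{-}{\rm mod}$, with $\tau$-locally free values, such that
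$$\rk\Theta(M)=\ff(\dv M),\quad \Theta(\tau^{-k}P(a))\simeq\tau^{-k}P(\pi a),\quad \Theta(\tau^kI(a))\simeq\tau^kI(\pi a)$$
for all $M$, $a$ and $k\geq0$. If $\Delta$ is of Dynkin type, then $\Theta$ induces a bijection from the $G$-orbits of indecomposable $\K\Delta$-modules to the indecomposable $\tau$-locally free $H$-modules.}

\medskip
The proof also covers finite fields whose degree over the prime field exceeds all $|c_{ij}|$ with $i\neq j$. The theorem is false for some finite fields, and in general no such functor preserves all indecomposables; see Examples~\ref{exm:F2} and~\ref{exm:Kr}. Nevertheless, the indecomposables can always be folded one at a time.

\medskip
\noindent{\bf Theorem B.} \emph{Let $\K$ be any field.
\begin{enumerate}
\item In Setup $(\clubsuit)$, we have $\ff(\dv M)\in\mathcal R(H)$ for each indecomposable $\K\Delta$-module $M$.
\item For every Cartan triple, we have $\Phi^+(C)\subseteq\mathcal R(H)$.
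\end{enumerate}}

The third result answers the question of \cite{CW} completely. It suffices to treat connected Cartan matrices.

\medskip
\noindent{\bf Theorem C.} \emph{Let $\K$ be any field and let $C$ be connected. Then $\mathcal R(H)=\Phi^+(C)$ if and only if one of the following holds:
\begin{enumerate}
\item $C$ is of Dynkin type;
\item $n\leq2$;
\item $D$ is the identity matrix;
\item $C$ is affine, its graph is a path, and the entries of $D$ along the path are $(2,1,\dots,1,2)$ or $(3,3,1)$.
\end{enumerate}}

Thus the answer depends neither on $\K$ nor on $\Omega$. In indefinite type with $n\geq3$, the equality holds only for path algebras. We do not compute $\mathcal R(H)$ in the cases where (\ref{equ:GLS}) fails.

Theorems~B and~C use the order of \cite{GLS3}, whose special fibre is $H$ and whose generic fibre is a hereditary algebra $\tH$. That paper compares rigid modules. We show that \emph{every} indecomposable $\tH$-module has a lattice with indecomposable $\tau$-locally free reduction. The way we modify lattices goes back to Langton \cite{Lan} and Ribet \cite{Rib}. For $\K$ algebraically closed of characteristic zero, Fei \cite{Fei} has proved Kac's theorem for $\tH$. We need its existence half over all fields, and obtain it by adapting the induction functor of \cite{CW}.

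\subsection{The structure}

Section~2 recalls the algebras and characterizes regular modules. Section~3 proves Theorem~A. Section~4 studies reductions of lattices. Theorem~B is proved in Section~5, and Theorem~C in Section~6.

Modules are finite dimensional left modules, $\DD$ is the vector space duality, and an unadorned $\otimes$ is over $\K$. For root systems we follow \cite{Kac}.

\section{Algebras associated to Cartan triples}

In this section, we fix notation and collect the results that we quote.

\subsection{Three algebras}\label{sub:three}

Put $H_i=\K[\varepsilon_i]/(\varepsilon_i^{c_i})$. For adjacent $i$ and $j$, put $g_{ij}=\gcd(c_{ij},c_{ji})>0$ and $R_{ij}=\K[\eta]/(\eta^{\gcd(c_i,c_j)})$. We embed $R_{ij}$ in $H_i$ by $\eta\mapsto\varepsilon_i^{c_i/\gcd(c_i,c_j)}$, and likewise in $H_j$. The bimodule ${}_iH_j=(H_i\otimes_{R_{ij}}H_j)^{g_{ij}}$ is free of rank $|c_{ij}|$ over $H_i$. The algebra $H$ is the tensor algebra of $\bigoplus_{(i,j)\in\Omega}{}_iH_j$ over $\prod_iH_i$. Here $(i,j)\in\Omega$ stands for arrows $j\to i$. A module $N$ is \emph{locally free} if each $e_iN$ is free over $H_i$. It is \emph{$\tau$-locally free} if $\tau^kN$ is locally free for all $k\in\Z$.

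Let $\OO=\K[[t]]$, $F=\K((t))$ and $F_i=\K((t^{1/c_i}))$. Let $\tH$ be the tensor algebra of $\bigoplus_{(i,j)\in\Omega}(F_iF_j)^{g_{ij}}$ over $\prod_iF_i$. It is a finite dimensional hereditary $F$-algebra. By \cite[Section~4]{GLS3}, it contains an $\OO$-order $\widehat H$ with $\widehat H/t\widehat H=H$ and $e_i\widehat He_i=\K[[t^{1/c_i}]]$. A \emph{lattice} in an $\tH$-module $X$ is a finitely generated $\widehat H$-submodule $L$ that spans $X$. Its \emph{reduction} $\overline L=L/tL$ is a locally free $H$-module.

For any $H$-module or $\tH$-module $N$, set $\rk N=(\dim(e_iN)/c_i)_i\in\Q^n$, the dimension being taken over $\K$ or $F$, respectively. Then $\rk\overline L=\rk X$. Define
$$\langle x,y\rangle=\sum_ic_ix_iy_i+\sum_{(i,j)\in\Omega}c_ic_{ij}x_jy_i,\quad (x,y)=\langle x,y\rangle+\langle y,x\rangle,\quad q(x)=\langle x,x\rangle.$$
The Coxeter transformation $\phi$ satisfies $\langle y,x\rangle=-\langle x,\phi y\rangle$. We often evaluate these forms on modules, meaning their rank vectors. We have
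$$\langle M,N\rangle=\dim\Hom(M,N)-\dim\Ext^1(M,N)$$
for all $\tH$-modules, and for $H$-modules with $M$ locally free. The latter follows from the standard projective resolution of $M$ over a tensor algebra.

An \emph{exceptional} module is an indecomposable module with $\Ext^1(M,M)=0$; over $H$ we also require it to be locally free. We use the following results.
\begin{enumerate}
\item[(F1)] An $H$-module is locally free if and only if its projective dimension is at most one, if and only if its injective dimension is at most one \cite[Proposition~3.5]{GLS1}.
\item[(F2)] Exceptional $H$-modules are $\tau$-locally free, and their nonzero $\tau$-translates are exceptional. If $N$ is indecomposable, $\tau$-locally free and non-projective, then $\rk\tau N=\phi(\rk N)$ \cite[Section~11]{GLS1}.
\item[(F3)] In Dynkin type, the indecomposable $\tau$-locally free modules are the nonzero $\tau^{-k}P(i)$, and $\rk$ maps them bijectively onto $\Phi^+(C)$ \cite[Theorem~11.10]{GLS1}.
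\item[(F4)] Each exceptional $\tH$-module $X$ has a lattice with exceptional reduction $X_H$, and $X\mapsto X_H$ is a bijection between exceptional modules. An exceptional $H$-module $E$ is determined by its rank vector, which is a real root. Moreover, $\End(E)\simeq\K[\varepsilon]/(\varepsilon^{q(E)})$, and $E$ is free over this ring \cite[Theorems~1.1 and~1.2]{GLS3}.
\end{enumerate}

\subsection{Regular modules}

Assume that $C$ is connected and not of Dynkin type. We call an $H$-module \emph{regular} if $\tau^kN'$ is nonzero and locally free for every indecomposable summand $N'$ and every $k\in\Z$. An indecomposable $\tau$-locally free module that is not regular is a translate of some $P(i)$ or $I(i)$. So it is exceptional, and its rank vector is a root.

Put $\sP_k=\tau^{-k}H$ and $\sI_k=\tau^k\DD H$ for $k\geq0$. Comparing rank vectors by (F2), we obtain the following. These modules have the same rank vectors as their analogues over $\tH$. No $\sP_k$ has an injective summand, and no $\sI_k$ has a projective summand. If $X$ is a regular exceptional $\tH$-module, then $X_H$ is regular.

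\begin{lem}\label{lem:reg}
A locally free $H$-module $N$ is regular if and only if $\Hom(N,\sP_k)=0=\Hom(\sI_k,N)$ for all $k\geq0$. In particular, regular modules are closed under extensions and direct summands. Moreover, $\Hom(\sI_j,\sP_k)=0$ for all $j,k$, and $\Ext^1(\sI_k,\sI_j)=0$ for $k\geq j$.
\end{lem}

\begin{proof}
Suppose that $A$, $\tau A$ and $B$ are locally free and that $A$ has no projective summand. By (F1) and the Auslander--Reiten formulas,
\begin{equation}\label{equ:shift}
\Hom(\tau A,\tau B)\simeq\DD\Ext^1(B,\tau A)\simeq\Hom(A,B).
\end{equation}
Also, $\Hom(A,H)=0$ if and only if $A$ has no projective summand and $\tau A$ has injective dimension at most one. By induction, all $\tau^kN$ with $k\geq0$ are locally free without projective summands if and only if $\Hom(N,\sP_k)=0$ for all $k\geq0$. Indeed, at the $k$-th step (\ref{equ:shift}) gives $\Hom(\tau^kN,H)\simeq\Hom(N,\sP_k)$. Together with the dual statement, this proves the criterion. Taking $N=\sI_j$ gives $\Hom(\sI_j,\sP_k)=0$. Finally, for $k\geq j$ we have
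$$\DD\Ext^1(\sI_k,\sI_j)\simeq\Hom(\sI_j,\sI_{k+1})\simeq\Hom(\DD H,\tau\sI_{k-j}),$$
which vanishes because $\sI_{k-j}$ has projective dimension at most one.
\end{proof}

\subsection{Orbits of arrows}\label{sub:orbits}

In Setup $(\clubsuit)$, let $\mathfrak o$ be a $G$-orbit of arrows joining the orbits $i$ and $j$. By the condition on stabilizers, an arrow in $\mathfrak o$ is determined by its ends. We may identify the two vertex orbits with $\Z/d_i$ and $\Z/d_j$ so that $\mathfrak o$ joins exactly the pairs that are congruent modulo $\gcd(d_i,d_j)$. Hence $\mathfrak o$ is a disjoint union of complete bipartite graphs. Each of these has $c_i/\gcd(c_i,c_j)$ vertices in $j$ and $c_j/\gcd(c_i,c_j)$ vertices in $i$. Since $|\mathfrak o|=\lcm(d_i,d_j)$, there are $g_{ij}$ such orbits $\mathfrak o$.

Conversely, given a Cartan triple, take $G$ of order $\lcm(c_1,\dots,c_n)$, vertex orbits $\Z/d_i$ with $d_i=|G|/c_i$, and $g_{ij}$ orbits of arrows as above. This realizes the triple in Setup $(\clubsuit)$; compare \cite[Section~6]{CW}. A theorem of Hubery \cite[Proposition~15]{Hu}, in the form recalled in \cite{CW}, states that
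\begin{equation}\label{equ:Hub}
\ff(\Phi^+(\Delta))=\Phi^+(C).
\end{equation}

\section{An exact categorification}

In this section, we prove Theorem~A. We construct a class of functors that is stable under reflections. The functors depend on certain bases of truncated polynomial rings.

\subsection{Good families}

Let $R=\K[\eta]/(\eta^g)$ and $\Lambda=R[\varepsilon]/(\varepsilon^m-\eta)$. Let $\tr\colon\Lambda\to R$ take the coefficient of $\varepsilon^{m-1}$ in the basis $1,\varepsilon,\dots,\varepsilon^{m-1}$. The pairing $\tr(hh')$ is perfect. For a family $u=(u_1,\dots,u_m)$ of units, put $u^{-1}=(u_1^{-1},\dots,u_m^{-1})$. For an $R$-basis $u$, let $u^*$ be the dual basis. We call $u$ \emph{good} if $u$, and every family obtained from it by iterating these two operations, is an $R$-basis consisting of units.

The next proof is a variant of the classical inversion of Cauchy matrices.

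\begin{lem}\label{lem:good}
If ${\rm char}(\K)=0$, or if ${\rm char}(\K)=p$ and $[\K:\mathbb F_p]>m$, then a good family exists.
\end{lem}

\begin{proof}
For $m=1$ take $u=(1)$. Let $m\geq2$. Call $(z,\lambda)\in\K^m\times\K$ \emph{admissible} if the $z_k$ are distinct and nonzero and $\lambda\neq0$. Write $S=\sum_kz_k$, and consider the linear involutions
$$J_1(z,\lambda)=(z,S-\lambda),\qquad J_2(z,\lambda)=((z_k-\lambda)_k,-\lambda).$$

There is a point whose orbit under $\langle J_1,J_2\rangle$ is admissible. In characteristic $p$, take coordinates that are linearly independent over $\mathbb F_p$; both involutions preserve this property. In characteristic zero, take $\lambda=1$ and distinct $z_k\in\Q\setminus\Z$ with $S=0$. Along the orbit the $z_k$ are shifted by a common integer, $S$ stays in $m\Z$, and $\lambda$ stays congruent to $\pm1$ modulo $m$.

For $(z,\lambda)$ in such an orbit, put $u_k(z,\lambda)=1+\lambda/(\varepsilon-z_k)$. This is a unit with inverse $u_k(J_2(z,\lambda))$. Let $\mu=S-\lambda$, $Q=\prod_k(\varepsilon-z_k)$ and $Q_k=Q/(\varepsilon-z_k)$. Then
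$$Q\,u_k(z,\lambda)\,u_l(z,\mu)=Q+\lambda Q_k+\mu Q_l+\lambda\mu\,Q_k/(\varepsilon-z_l).$$
The first three terms have total trace $-S+\lambda+\mu=0$. For $k\neq l$, the last term is a polynomial of degree $m-2$, and so has trace zero. For $k=l$, its trace is the unit $\lambda\mu\,Q_k(z_k)/(\eta-z_k^m)$. Thus $u(z,\lambda)$ is a basis. Its dual basis is $Q\,u(J_1(z,\lambda))$, up to multiplying each member by a unit of $R$.

Consider all families $(r_kh\,u_k(z,\lambda))_k$ with $r_k\in R^\times$, $h\in\Lambda^\times$ and $(z,\lambda)$ in the orbit. They are bases consisting of units, and they are closed under both operations.
\end{proof}

\subsection{The functor}

For each orbit $\mathfrak o$ of arrows joining $i$ and $j$, let $B_{\mathfrak o}=H_i\otimes_{R_{ij}}H_j$. We identify ${}_iH_j$ and ${}_jH_i$ with $\bigoplus_{\mathfrak o}B_{\mathfrak o}$. A \emph{datum} $w$ assigns to each $\mathfrak o$ a good family $u$ in $H_i$ and a good family $v$ in $H_j$, both over $R_{ij}$. Data exist for infinite $\K$ by Lemma~\ref{lem:good}.

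Fix a numbering of the vertices on each side of each complete bipartite graph in $\mathfrak o$. Suppose that $\rho\in\mathfrak o$ joins the $k$-th vertex in $j$ and the $l$-th vertex in $i$. Then we put $u_\rho=u_k$ and $v_\rho=v_l$. The index sets match by Subsection~\ref{sub:orbits}.

For a representation $M$ of $\Delta$, define
$$(\Theta_wM)_i=\bigoplus_{\pi(a)=i}H_i\otimes M_a.$$
If $\mathfrak o$ points from $j$ to $i$, the structure map $B_{\mathfrak o}\otimes_{H_j}(\Theta_wM)_j\to(\Theta_wM)_i$ is given on the summand $B_{\mathfrak o}\otimes M_a$ by
\begin{equation}\label{equ:Theta}
(h\otimes h')\otimes x\longmapsto\sum_{\rho\in\mathfrak o\text{ starting at }a}\tr(v_\rho h')\,u_\rho h\otimes\rho x.
\end{equation}
The functor $\Theta_w$ is exact and faithful. Its values are locally free, and $\rk\Theta_wM=\ff(\dv M)$.

We recall the reflection functors $F_i^\pm$ of \cite[Section~9]{GLS1}. At a sink $i$, the functor $F_i^+$ replaces $N_i$ by the kernel of the map $\bigoplus_j{}_iH_j\otimes_{H_j}N_j\to N_i$. The new structure maps are adjoint to the inclusion of this kernel, the adjunction being given by $\tr$. The functor $F_i^-$ at a source is defined dually. For $\Delta$, we write $F_i^\pm$ for the product of the reflection functors at all vertices of the orbit $i$.

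\begin{lem}\label{lem:refl}
Let $i$ be a sink. Let $w'$ be obtained from $w$ by replacing $(u,v)$ with $(u^{-1},v^*)$ on each orbit of arrows ending in $i$. Then $F_i^+\Theta_w\simeq\Theta_{w'}F_i^+$ and $F_i^-\Theta_{w'}\simeq\Theta_wF_i^-$.
\end{lem}

\begin{proof}
Fix $\mathfrak o$ from $j$ to $i$ and a vertex $a$ in $j$, and let $\rho$ run over the arrows of $\mathfrak o$ starting at $a$. Then $u_\rho$ is a fixed unit and $v_\rho$ runs over a basis. So the elements $u_\rho^{-1}\otimes v_\rho^*$ form an $H_i$-basis of $B_{\mathfrak o}$. It is dual to the linear forms occurring in (\ref{equ:Theta}). In these bases, the map into $(\Theta_wM)_i$ is obtained by applying $H_i\otimes-$ to the direct sum of the maps $\bigoplus_{\rho\colon a\to b}M_a\to M_b$, for $b$ in $i$.

Hence its kernel is $\bigoplus_bH_i\otimes(F_i^+M)_b$, embedded by
$$h\otimes(x_\rho)\longmapsto\sum_\rho(hu_\rho^{-1}\otimes v_\rho^*)\otimes x_\rho.$$
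The adjoint map sends $(h\otimes h')\otimes(x_\rho)$ to $\sum_\rho\tr(u_\rho^{-1}h)\,v_\rho^*h'\otimes x_\rho$. This is (\ref{equ:Theta}) for $w'$ and the reversed arrows, which proves the first isomorphism.

Now let $M$ be a representation of the reflected quiver. In the same bases, the map out of $(\Theta_{w'}M)_i$ is obtained by applying $H_i\otimes-$ to the maps $M_b\to\bigoplus_\rho M_a$. The projection onto its cokernel is then (\ref{equ:Theta}) for $w$ and $F_i^-M$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
By \cite[Theorem~10.1]{GLS1}, on locally free modules $\tau^{\pm1}$ is the Coxeter functor, a product of the $F_i^\pm$, followed by changing the signs of all structure maps. The same holds for $\K\Delta$, and the sign change commutes with $\Theta_w$. By Lemma~\ref{lem:refl}, there is a permutation $\psi$ of the set of data such that
$$\tau^k\Theta_wM\simeq\Theta_{\psi^kw}\tau^kM\qquad(k\in\Z).$$
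So every $\Theta_wM$ is $\tau$-locally free.

Since $\tau P(a)=0$, the module $\Theta_wP(a)$ is projective. A vertex of the orbit $j$ is joined to the orbit $i$ by $|c_{ij}|$ arrows. Therefore $\ff(\dv P(a))$ and $\rk P(\pi a)$ satisfy the same recursion $p_j=\alpha_j+\sum_{(i,j)\in\Omega}|c_{ij}|p_i$. Projective modules are determined by their rank vectors, so $\Theta_wP(a)\simeq P(\pi a)$ for every $w$. Dually, $\Theta_wI(a)\simeq I(\pi a)$. The displayed isomorphism now gives the statement on translates, for $\Theta=\Theta_w$ with any $w$.

If $\Delta$ is Dynkin, then so is $C$. The indecomposable $\K\Delta$-modules are the nonzero $\tau^{-k}P(a)$, and their $G$-orbits are indexed by the pairs $(k,\pi a)$. The bijection follows from (F3).
\end{proof}

The next two examples show the limits of Theorem~A.

\begin{exm}\label{exm:F2}
Let $\K=\mathbb F_2$, and let a group of order three rotate the quiver with three arrows $a_k\to b$. Then $H_{\pi b}=\K[\varepsilon]/(\varepsilon^3)$. Suppose that $\Theta$ is as in Theorem~A. By exactness, the inclusions $P(b)\to P(a_k)$ are sent to multiplications by units $u_k$ of $H_{\pi b}$. Two of these, say $u_1$ and $u_2$, agree modulo $\varepsilon^2$.

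The cokernel $M$ of $P(b)\to P(a_1)\oplus P(a_2)$ is indecomposable. The module $\Theta M$ is given by the map $\K^2\to H_{\pi b}$ sending the basis vectors to $u_1^{-1}$ and $u_2^{-1}$. Either this map is not injective, or its image is stable under $\varepsilon^2$. In both cases $\dim\End(\Theta M)\geq2$. But $q(\Theta M)=1$, which contradicts (F3) and (F4).
\end{exm}

\begin{exm}\label{exm:Kr}
Let $\K$ be algebraically closed of characteristic different from two. Let $\Delta$ be of type $\widetilde A_3$ with two sources and two sinks, and let $G$ of order two act freely. Then $H$ is the Kronecker algebra. An exact $\K$-linear functor $\Theta$ with $\Theta P(a)\simeq P(\pi a)$ sends the four arrows to nonzero binary linear forms $\ell_1,\dots,\ell_4$.

For $\lambda\neq0$, consider the indecomposable $M_\lambda$ of dimension vector $(1,1,1,1)$ with parameter $\lambda$. The module $\Theta M_\lambda$ is presented by a matrix with determinant $\ell_1\ell_4-\lambda\ell_2\ell_3$. It is indecomposable only if this determinant is a nonzero square. If this held for all $\lambda\neq0$, then $\ell_1\ell_4$ and $\ell_2\ell_3$ would be proportional, and the determinant would vanish for some $\lambda\neq0$. So $\Theta$ does not preserve indecomposables.
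\end{exm}

\section{Lattices and their reductions}

In this section, we show that each indecomposable $\tH$-module has a lattice with indecomposable $\tau$-locally free reduction; see Theorem~\ref{thm:lattice}.

\subsection{Modifications of lattices}

In this subsection only, $\OO$ is any complete discrete valuation ring, with uniformizer $t$ and fraction field $F$. Let $\Gamma$ be an $\OO$-algebra that is free of finite rank, and let $L$ be a $\Gamma$-lattice in an $F\Gamma$-module $X$. For a submodule $U\subseteq\overline L$, its preimage $L_U\subseteq L$ is again a lattice. There is an exact sequence
\begin{equation}\label{equ:mod}
0\longrightarrow\overline L/U\longrightarrow\overline{L_U}\longrightarrow U\longrightarrow0.
\end{equation}

\begin{lem}\label{lem:limit}
Let $U_k\subseteq\overline{L_k}$ and $L_{k+1}=(L_k)_{U_k}$ for all $k\geq0$. Suppose that each map $U_{k+1}\to U_k$ induced by (\ref{equ:mod}) is bijective. Then $L_\infty=\bigcap_kL_k$ satisfies $L_\infty\cap tL_0=tL_\infty$, and its image in $\overline{L_0}$ is $U_0$.
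\end{lem}

\begin{proof}
The hypothesis says that $L_{k+2}+tL_k=L_{k+1}$ and $L_{k+2}\cap tL_k=tL_{k+1}$. By induction, the first equality gives $L_{k+1}=L_{k+2}+t^{k+1}L_0$. Completeness then yields $L_1=L_\infty+tL_0$. If $x\in L_0$ and $tx\in L_\infty$, the second equality shows inductively that $x\in L_k$ for all $k$.
\end{proof}

\begin{prop}\label{prop:Ribet}
Let $\mathcal C$ be a class of $\Gamma/t\Gamma$-modules closed under extensions and direct summands. If an indecomposable $F\Gamma$-module $X$ has a lattice with reduction in $\mathcal C$, then it has a lattice with indecomposable reduction in $\mathcal C$.
\end{prop}

\begin{proof}
Choose $L$ with $\overline L\in\mathcal C$ and $\dim\End(\overline L)$ minimal. Suppose that $\overline L=A\oplus B$ with $A$ and $B$ nonzero. The reduction $N$ of $L_A$ is an extension $0\to B\to N\to A\to0$, so it lies in $\mathcal C$. If this extension did not split, the identity of $B$ would not extend to $N$, and we would have
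$$\dim\End(N)\leq\dim\Hom(N,A\oplus B)<\dim\End(A\oplus B).$$
So it splits. We choose a complement $U_1\simeq A$ of $B$ in $N$ and repeat the argument with $L_A$, and so on.

By Lemma~\ref{lem:limit}, there is a submodule $L'\subseteq L$ whose reduction maps isomorphically onto $A$. In the same way, there is a submodule $L''$ for $B$. By Nakayama's lemma $L=L'\oplus L''$, which contradicts the indecomposability of $X$.
\end{proof}

\subsection{Regular reductions}

We return to the order $\widehat H$. The following is Langton's algorithm \cite{Lan} in our setting.

\begin{lem}\label{lem:Langton}
Let $\theta$ be a linear form on $\Q^n$, and let $X$ be an $\tH$-module with $\theta(X')\leq0$ for all submodules $X'$. Starting from any lattice in $X$, finitely many steps $L\mapsto L_U$ lead to a lattice $L'$ with $\theta(V)\leq0$ for all submodules $V\subseteq\overline{L'}$. In each step, $\theta$ is positive on all nonzero quotients of $U$.
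\end{lem}

\begin{proof}
Given $L_k$, let $m_k$ be the maximum of $\theta$ on submodules of $\overline{L_k}$. If $m_k=0$, we stop. Otherwise, let $U_k$ be a minimal submodule with $\theta(U_k)=m_k$, and put $L_{k+1}=(L_k)_{U_k}$. Then $\theta$ is positive on nonzero quotients of $U_k$, and nonpositive on submodules of $\overline{L_k}/U_k$.

By (\ref{equ:mod}), a submodule $V\subseteq\overline{L_{k+1}}$ with image $V'\subseteq U_k$ satisfies $\theta(V)\leq\theta(V')\leq m_k$. Hence $m_{k+1}\leq m_k$, and in case of equality $U_{k+1}\to U_k$ is onto. Only finitely many rank vectors occur. So if the process never stops, these maps are eventually bijective. Lemma~\ref{lem:limit} then gives a submodule $X'\subseteq X$ with $\theta(X')=m_k>0$, a contradiction.
\end{proof}

\begin{prop}\label{prop:regular}
Let $C$ be connected and not of Dynkin type. Each regular $\tH$-module $X$ has a lattice with regular reduction.
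\end{prop}

\begin{proof}
Put $\theta_k=\langle\sI_k,-\rangle$. Since $X$ receives no nonzero map from a preinjective module, $\theta_k(X')\leq0$ for all submodules $X'\subseteq X$.

Consider the finitely many vectors $x$ with $0\leq x\leq\rk X$ and $c_ix_i\in\Z$ for all $i$. Call such a vector \emph{bad} if there is $j$ with
$$\theta_k(x)\leq0\ \ (k<j),\qquad\theta_j(x)>0,\qquad\theta_k(x)\geq0\ \ (k>j).$$
Choose $r$ larger than all the indices $j$ that occur. For a sufficiently large integer $T$, the form $\theta=\sum_{k\leq r}T^k\theta_k$ is positive on all bad vectors.

Let $L$ be any lattice in $X$. Suppose that $\Hom(\sI_j,\overline L)\neq0$ with $j$ minimal, and let $V$ be the image of a nonzero map $\sI_j\to\overline L$. Then $\Hom(\sI_k,V)=0$ for $k<j$. By Lemma~\ref{lem:reg} and (F1), $\Ext^1(\sI_k,V)=0$ for $k\geq j$. So $\rk V$ is bad and $\theta(V)>0$. Consequently, Lemma~\ref{lem:Langton} turns any lattice into a lattice $L'$ with $\Hom(\sI_k,\overline{L'})=0$ for all $k$.

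Apply this to the opposite orientation and dualize over $\OO$. We obtain a lattice $L$ in $X$ with $\Hom(\overline L,\sP_k)=0$ for all $k$. We claim that the steps of Lemma~\ref{lem:Langton} for $\theta$ preserve this property. By (\ref{equ:mod}), it suffices to show that $\Hom(U,\sP_k)=0$. The image $V$ of a nonzero map $U\to\sP_k$ would have $\theta(V)>0$, so that $\Hom(\sI_j,V)\neq0$ for some $j$. This contradicts $\Hom(\sI_j,\sP_k)=0$. Starting from $L$, we therefore reach a lattice satisfying both conditions of Lemma~\ref{lem:reg}.
\end{proof}

\begin{thm}\label{thm:lattice}
For any Cartan triple, each indecomposable $\tH$-module $X$ has a lattice whose reduction is indecomposable and $\tau$-locally free.
\end{thm}

\begin{proof}
We may assume that $C$ is connected. If $X$ is preprojective or preinjective, it is exceptional, and we apply (F4) and (F2). Otherwise $C$ is not Dynkin and $X$ is regular. We then apply Proposition~\ref{prop:regular}, followed by Proposition~\ref{prop:Ribet} for the class of regular modules.
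\end{proof}

The following consequence of Lemma~\ref{lem:Langton} is needed in Section~6.

\begin{lem}\label{lem:hom}
If $X$ and $Y$ are exceptional $\tH$-modules with $\Hom(X,Y)=0$, then $\Hom(X_H,Y_H)=0$.
\end{lem}

\begin{proof}
The form $\theta=\langle X,-\rangle$ is nonpositive on submodules of $Y$. Take a lattice $L$ in $Y$ as in Lemma~\ref{lem:Langton}. A nonzero quotient $V$ of $X_H$ has $\Ext^1(X_H,V)=0$, so $\theta(V)>0$. Hence $\Hom(X_H,\overline L)=0$.

Now extend scalars to $\overline\K$, and fix free $H_i$-modules of ranks given by $\rk Y$. The structure maps on them form an affine space, in which the orbit of $Y_H$ is open because $\Ext^1(Y_H,Y_H)=0$. This orbit meets the nonempty open set where $\Hom(X_H,-)$ vanishes.
\end{proof}

\section{Induced modules and positive roots}

In this section, we prove Theorem~B. We replace the skew group algebra of \cite{CW} by a skew Laurent series ring, for which induction always preserves indecomposables.

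\subsection{Quivers over arbitrary fields}

Over an algebraically closed field, the next lemma is part of Kac's theorem \cite{Kac80}. We include a proof for other fields. The use of a generic weight follows \cite{CBV}; compare also \cite{Fei}.

\begin{lem}\label{lem:Kac}
Over any field $\K$, the dimension vectors of indecomposable $\K\Delta$-modules are the positive roots of $\Delta$.
\end{lem}

\begin{proof}
Let $\gamma$ be a positive root. We apply Proposition~\ref{prop:Ribet} to the path algebra over a complete discrete valuation ring with residue field $\K$. It shows that it suffices to find an indecomposable of dimension vector $\gamma$ over the fraction field. Using a Cohen ring, we may thus assume ${\rm char}(\K)=0$. It is then enough to work over $\K$ or over $F=\K((t))$.

Write $\gamma=m\beta$ with $\beta$ an indivisible root. If $m>1$, then $\beta$ is imaginary. A sequence of simple reflections lowering the height takes $\beta$ to a root $\beta_0$ that is simple or in the fundamental set. A general representation of dimension vector $\beta_0$ has only scalar endomorphisms \cite{Kac80}, so such a representation exists over $\K$.

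Choose $\lambda\in\Q^{\Delta_0}$ with $\lambda\cdot\beta=0$ and $\lambda\cdot\beta'\neq0$ for $0<\beta'<\beta$. We also require that each reflection in our sequence occurs at a vertex where the correspondingly reflected weight is nonzero. This is possible, since it involves only finitely many vectors, none proportional to $\beta$. We use two facts on the deformed preprojective algebra $\Pi^\lambda$.
\begin{itemize}
\item A representation $N$ lifts to $\Pi^\lambda$ if and only if $\lambda$ vanishes on the dimension vectors of all summands of $N\otimes\overline\K$. The lifts then form an affine space of dimension $\dim\Ext^1(N,N)$ \cite[Section~3]{CB}.
\item A reflection at a vertex of nonzero weight gives an equivalence of module categories, defined over $\K$, that reflects the dimension vector and the weight \cite[Theorem~5.1]{CBH}.
\end{itemize}
Hence the variety $V$ of $\Pi^\lambda$-modules of dimension vector $\beta$ has a $\K$-point. The representation of $\Delta$ underlying any point of $V$ is absolutely indecomposable. This settles the case $m=1$.

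Let $m>1$, and let $q_\Delta$ be the Tits form of $\Delta$. All points of $V$ are simple modules, so the moment map is a submersion along $V$. Thus $V$ is smooth of dimension $\beta\cdot\beta+1-2q_\Delta(\beta)$. The points lying over one isomorphism class of representations of $\Delta$ form a subset of dimension $\beta\cdot\beta-q_\Delta(\beta)$. This is smaller than $\dim V$, since $q_\Delta(\beta)\leq0$.

Let $V_0$ be the component of $V$ through the $\K$-point, and let $F'=\K((t^{1/m}))$. The Weil restriction of $(V_0)_{F'}$ to $F$ is smooth, is geometrically isomorphic to $V_0^m$, and has an $F$-point. Since $F$ is complete, its $F$-points are Zariski dense. So there is an absolutely indecomposable $F'\Delta$-module of dimension vector $\beta$ whose $m$ conjugates over $\overline F$ are pairwise non-isomorphic. The Galois group permutes these conjugates transitively. Restricting scalars to $F$ therefore gives an indecomposable of dimension vector $\gamma$.

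Conversely, let $N$ be indecomposable over any field $\K$. The indecomposable summands of $N\otimes\overline\K$ are conjugate, so by Kac's theorem $\dv N=m\beta$ for a root $\beta$. If $\beta$ is imaginary, then $m\beta$ is a root. If $\beta$ is real, the indecomposable $N_0$ of dimension vector $\beta$ found above is absolutely indecomposable, as $\beta$ is indivisible. By Kac's uniqueness statement and the Noether--Deuring theorem, $N\simeq N_0^m$. Hence $m=1$.
\end{proof}

\subsection{Induction}

In Setup $(\clubsuit)$, let $\widetilde A=\K\Delta((s;\sigma))$ be the ring of Laurent series with $sx=\sigma(x)s$ for $x\in\K\Delta$. It is a finite dimensional $F$-algebra, with $t=s^{|G|}$. Choose a vertex $a_i$ in each orbit $i$, and put $e=\sum_ie_{a_i}$.

\begin{prop}\label{prop:ind}
The idempotent $e$ is full, and $e\widetilde Ae\simeq\tH$. For an indecomposable $\K\Delta$-module $M$, the $\tH$-module $e\widetilde A\otimes_{\K\Delta}M$ is indecomposable of rank vector $\ff(\dv M)$.
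\end{prop}

\begin{proof}
The algebra $\widetilde A$ is the tensor algebra of $\widetilde V=\K\Delta_1((s;\sigma))$ over $\widetilde S=\K\Delta_0((s;\sigma))$. Since $se_as^{-1}=e_{\sigma a}$, the idempotent $e$ is full in $\widetilde S$. So $e\widetilde Ae$ is the tensor algebra of $e\widetilde Ve$ over $e\widetilde Se=\prod_i\K((s^{d_i}))=\prod_iF_i$.

An orbit $\mathfrak o$ of arrows from $j$ to $i$ contributes to $e\widetilde Ve$ the series in the elements $\rho_ls^l$, where $\rho_l\in\mathfrak o$ goes from $\sigma^la_j$ to $a_i$. By Subsection~\ref{sub:orbits}, $l$ runs over a coset of $\gcd(d_i,d_j)\Z$, and $\rho_l$ is unique. Left multiplication by $s^{d_i}$ and right multiplication by $s^{d_j}$ shift $l$ by $d_i$ and $d_j$, respectively. So this bimodule is $\K((s^{\gcd(d_i,d_j)}))=F_iF_j$, and $e\widetilde Ae\simeq\tH$.

The module $\widetilde M=\widetilde A\otimes_{\K\Delta}M$ consists of the Laurent series $\sum_ls^l\otimes x_l$ with $x_l\in M$. Such a series lies in $e_{a_i}\widetilde M$ exactly when $x_l\in M_{\sigma^{-l}a_i}$ for all $l$. This gives the rank vector.

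An endomorphism of $\widetilde M$ is a Laurent series of $\K\Delta$-linear maps $f_l\colon M\to s^l\otimes M$. The targets are twists of $M$, and so are indecomposable. The series with all $f_l$ non-invertible form an ideal, which is nilpotent by the Harada--Sai lemma. Modulo this ideal, any other series has an invertible lowest coefficient, and is therefore invertible. Thus $\End(\widetilde M)$ is local.
\end{proof}

\begin{proof}[Proof of Theorem~B]
Statement (1) follows from Proposition~\ref{prop:ind} and Theorem~\ref{thm:lattice}. For (2), realize the Cartan triple in Setup $(\clubsuit)$. Then combine (1) with (\ref{equ:Hub}) and Lemma~\ref{lem:Kac}.
\end{proof}

\section{Rank vectors that are not roots}

In this final section, we prove Theorem~C. Throughout, $C$ is connected and not of Dynkin type, except in the concluding proof.

\subsection{A construction}

Two modules are \emph{orthogonal} if there is no nonzero map between them in either direction. The following construction uses universal extensions, as in Ringel's reflection functors \cite{Rin80}. It has no analogue over a field: we choose an extension class divisible by a nilpotent endomorphism.

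\begin{prop}\label{prop:nonroot}
Suppose that $\tH$ has two orthogonal exceptional modules whose rank vectors $x$ and $y$ satisfy
\begin{equation}\label{equ:pair}
q(x)=q(y)=c\geq2,\qquad\langle y,x\rangle=-c,\qquad\langle x,y\rangle=-bc
\end{equation}
with $b\geq1$. If $b=1$, suppose also that $x+r(x+y)$ is not a root for $0<r<1$. Then $\mathcal R(H)\not\subseteq\Phi^+(C)$.
\end{prop}

\begin{proof}
The two modules have nonzero extensions in both directions. They are therefore regular, since preprojective and preinjective modules do not lie on cycles. Let $E$ and $Y$ be the exceptional $H$-modules of rank vectors $x$ and $y$. They are regular, and orthogonal by Lemma~\ref{lem:hom}. Put $\Lambda=\End(E)=\K[\varepsilon]/(\varepsilon^c)$.

\emph{Step 1.} We claim that $\Ext^1(Y,E)\simeq\Lambda$ and $\Ext^1(E,Y)\simeq\Lambda^b$ as $\Lambda$-modules. The standard resolution computes $\Hom$ and $\Ext^1$ by a two-term complex. Its terms are direct sums of the modules $e_iE$, respectively $\DD(e_iE)$, which are free over $\Lambda$ by (F4). The differential is injective, and it splits because $\Lambda$ is self-injective. So the cokernel is free, and (\ref{equ:pair}) gives its rank.

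Form the universal extension
$$0\longrightarrow Y\longrightarrow Y'\stackrel p\longrightarrow E^b\longrightarrow0.$$
Then $\Hom(E,Y')=0=\Ext^1(E,Y')$ and $\Ext^1(Y',E)\simeq\Lambda$. The components of $p$ generate $\Hom(Y',E)$ over $\Lambda$.

\emph{Step 2.} By (F1), the map $p_*\colon\Ext^1(Y',Y')\to\Ext^1(Y',E^b)$ is onto. Since $c\geq2$, we can choose a class
$$\xi\colon\quad0\longrightarrow Y'\longrightarrow W\longrightarrow Y'\longrightarrow0$$
such that $p_*\xi$ is nonzero and divisible by $\varepsilon$. The connecting map $\Hom(Y',E)\to\Ext^1(Y',E)$ has image in the radical, so its cokernel is nonzero and cyclic. The module $\Ext^1(W,E)$ is an extension of the free module $\Lambda$ by this cokernel. Hence its minimal number of generators is two.

\emph{Step 3.} Let $E_0$ and $Y_0$ be the quotients of $E$ and $Y$ by the radicals of their endomorphism rings. By (F4), $E$ is filtered by copies of $E_0$, and $Y$ by copies of $Y_0$. Since $E_0$ is both a quotient and a submodule of $E$, and likewise for $Y_0$, these two modules are orthogonal and have endomorphism ring $\K$. The modules filtered by $E_0$ and $Y_0$ thus form an exact abelian subcategory with these two simple objects \cite[1.2]{Rin76}.

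We have $\Hom(E_0,Y')=0$ and $\Hom(Y_0,Y')=\Hom(Y_0,Y)=\K$. So $Y'$ has a simple socle in this category, and $W$ has at most two indecomposable summands $W_k$. Each $\rk W_k$ is a nonnegative combination of $x$ and $y$, and $\langle E,W_k\rangle=0$. Hence
$$\rk W_k=r_k(y+bx),\qquad r_k>0,\qquad\textstyle\sum_kr_k=2.$$
We claim that no $r_k$ equals one. If there are two summands, one of the maps $Y'\to W_k$ is injective, because $Y'$ has a simple socle. It is not bijective, since $\xi\neq0$. So one $r_k$ is greater than one, and the other is less than one.

\emph{Step 4.} Let $m_k$ be the minimal number of generators of $\Ext^1(W_k,E)$. Since $\sum_km_k=2$, some summand $W'=W_k$ has $m=m_k\geq r=r_k$. A minimal generating set defines an extension
$$0\longrightarrow E^m\longrightarrow Z\longrightarrow W'\longrightarrow0.$$
The module $Z$ is regular by Lemma~\ref{lem:reg}. We show that it is indecomposable. As $\Hom(E,W')=0$, each endomorphism of $Z$ preserves $E^m$. So in a nontrivial decomposition of $Z$, one summand is contained in $E^m$. Then a split epimorphism $E^m\to E$ extends to $Z$. This gives a relation among the generators with a unit coefficient, contradicting minimality.

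\emph{Step 5.} Suppose that $\rk Z=r(y+bx)+mx$ is a root. Put $s=m-r\geq0$. Reflecting in the real root $x$ gives the root $\gamma=ry-sx$, and
$$q(\gamma)=c\,(m^2+rs(b-1)),\qquad\langle y,\gamma\rangle=cm.$$
In particular, $\gamma$ is real. Its coroot is integral, that is, $q(\gamma)$ divides $c_i\gamma_i$ for all $i$. It follows that $q(\gamma)$ divides $\langle y,\gamma\rangle$. This forces $m=1$ and $s(b-1)=0$. Since $r\neq1$, we obtain $0<r<1$, $b=1$ and $\rk Z=x+r(x+y)$. This contradicts our assumption.
\end{proof}

\subsection{Indefinite type}

Let $A$ be a finite dimensional hereditary $F$-algebra. We use the notation $\langle-,-\rangle$, $q$ and $\phi$ for its Grothendieck group. Let $\det A$ be the determinant of the Euler form; thus $\det\tH=\prod_ic_i$. For an exceptional module $X$, put
$$X^\perp=\{M\mid\Hom(X,M)=0=\Ext^1(X,M)\}.$$
This is the module category of a hereditary algebra with one simple module fewer \cite{GL}. Its Grothendieck group is the kernel of $\langle X,-\rangle$, and its determinant is $\det A/q(X)$.

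Suppose that $A$ is connected and \emph{wild}, meaning that $q$ takes negative values. We quote two theorems of Ringel. The regular Auslander--Reiten components of $A$ are of type $\Z A_\infty$, with trivial valuations \cite{Rin78}. If $A$ has at least three simple modules, then it has a regular tilting module \cite{Rin88}.

The next lemma is a form of results of Strauss \cite{Str} and Kerner \cite{Ker}. We give a proof because $F$ is not algebraically closed.

\begin{lem}\label{lem:perp}
Let $A$ be connected and wild, and let $X$ be a regular exceptional module. Let $0\to\tau X\to Z\to X\to0$ be the almost split sequence.
\begin{enumerate}
\item The form $q$ takes negative values on the Grothendieck group of $X^\perp$.
\item Suppose that $X$ has minimal dimension among the regular exceptional modules with the same value of $q$. Then $\Hom(\tau X,X)=0$, $Z\in X^\perp$, $\End(Z)\simeq\End(X)$, and $X^\perp$ is connected.
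\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $x$ be the class of $X$. By \cite[Theorem~4.3]{Kac}, there is an integral vector $\omega>0$ with $(\omega,\alpha_i)<0$ for all $i$. It is an imaginary root, so $\phi\omega>0$. Put $h(k)=\langle x,\phi^k\omega\rangle$. Since $X$ is regular, $\phi^{-k}x>0$, and therefore
$$h(k)-h(k+1)=(x,\phi^k\omega)=(\phi^{-k}x,\omega)\leq-1\qquad(k\in\Z).$$
Choose $k$ with $h(k)\leq0<h(k+1)$. The vector $h(k+1)\phi^k\omega-h(k)\phi^{k+1}\omega$ lies in the kernel of $\langle x,-\rangle$. The form $q$ is negative on it, because $q(\omega)<0$ and $(\omega,\phi\omega)<0$.

(2) We have $\Hom(X,\tau X)=0$, and the connecting map $\End(X)\to\Ext^1(X,\tau X)$ is bijective. So $Z\in X^\perp$, and every non-split extension of $X$ by $\tau X$ has middle term $Z$.

Let $f\colon\tau X\to X$ be nonzero, with image $U$. It is not an isomorphism, since $X$ is exceptional. It is not a proper monomorphism, since otherwise the dimensions of $\tau^kX$ would decrease forever. Dually, it is not an epimorphism. We now argue as in \cite{HR}. The map $\Ext^1(X/U,\tau X)\to\Ext^1(X/U,U)$ is onto, and lifting the class of $X$ gives an exact sequence
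$$0\longrightarrow\tau X\longrightarrow U\oplus U'\longrightarrow X\longrightarrow0.$$
It does not split, as $U$ is shorter than both ends. So $U$ is a summand of $Z$.

Let $U_0$ be an indecomposable summand of $U$. It lies in $X^\perp$ and is a quotient of $\tau X$, so $\Ext^1(Z,U_0)=0$. Thus $U_0$ is exceptional. It belongs to the component of $X$, so it is regular and $q(U_0)=q(X)$. This contradicts minimality. Hence $\Hom(\tau X,X)=0$, and restriction gives $\End(Z)\simeq\End(\tau X)\simeq\End(X)$.

Suppose that $X^\perp=\mathcal B_1\times\mathcal B_2$ with $Z\in\mathcal B_1$, and let $M\in\mathcal B_2$. By the Auslander--Reiten formulas, $\Hom(M,-)$ and $\Ext^1(M,-)$ vanish on $\tau X$. They vanish on $Z$, and hence on $X$. So there are no maps or extensions in either direction between $\mathcal B_2$ and $X$ or $\mathcal B_1$. These objects generate the bounded derived category of the connected algebra $A$. Therefore $\mathcal B_2=0$.
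\end{proof}

\begin{prop}\label{prop:wild}
Let $A$ be connected and wild, with $n\geq3$ simple modules and $\det A>1$. Then $A$ has two orthogonal exceptional modules satisfying (\ref{equ:pair}) with $b\geq2$.
\end{prop}

\begin{proof}
Take a regular tilting module $T_1\oplus\dots\oplus T_n$. Its summands can be ordered into a complete exceptional sequence, so $\prod_kq(T_k)=\det A$.

If $n\geq4$, choose $X$ as in Lemma~\ref{lem:perp}(2) with $q(X)=\min_kq(T_k)$. Then $X^\perp$ is connected and wild, and its determinant exceeds one. We conclude by induction.

If $n=3$, choose $X$ as in Lemma~\ref{lem:perp}(2) with $c=q(X)\geq2$. The modules $\tau X$ and $X$ are orthogonal. Let $y$ be the class of $X$, and put $x=\phi y$. Then $\langle y,x\rangle=-c$, and $\langle x,y\rangle=-bc$ for an integer $b\geq0$. The class $z=x+y$ of $Z$ satisfies $q(z)=(1-b)c$. We must exclude $b=1$ and $b=0$.

If $b=1$, then $z$ is a nonzero isotropic vector for the wild category $X^\perp$ of rank two. Up to a nonzero rational square, the discriminant of its form is $N(N-4)$, where $N\geq5$ is the product of the two off-diagonal Cartan entries. This is not a square, since it lies strictly between $(N-3)^2$ and $(N-2)^2$. So there is no such vector.

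If $b=0$, then $q(Z)=\dim\End(Z)$, so $Z$ is exceptional; it is also regular. The values of $\langle y,\phi^ky\rangle$ for $k=-1,0,1,2$ are $0,c,-c,0$. With $v=y+\phi y+\phi^2y$, this gives
$$\langle z,x\rangle=\langle z,v\rangle=\langle x,v\rangle=\langle v,x\rangle=0.$$
Since $q(x)\neq0$ and $v\neq0$, the vectors $x$ and $v$ are independent. So they form a rational basis of the Grothendieck group of $Z^\perp$, and the Euler form of $Z^\perp$ is symmetric. Then $Z^\perp$ is semisimple, contrary to Lemma~\ref{lem:perp}(1).
\end{proof}

\subsection{Affine type}

Let $C$ be affine, with minimal positive imaginary root $\delta$. Put $\delta^\perp=\{x\in\Q^n\mid\langle\delta,x\rangle=0\}$. We recall the following from Dlab and Ringel \cite{DR}.
\begin{enumerate}
\item[(T1)] There are $h\geq1$ and $\kappa\neq0$ with $\phi^hx=x+\kappa\langle\delta,x\rangle\delta$ for all $x$. The vectors $\frac1k\rk\sI_k$ converge to a positive multiple of $\delta$.
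\item[(T2)] The regular $\tH$-modules form a serial category, which is a direct sum of tubes. The ranks $r$ of the inhomogeneous tubes satisfy $\sum(r-1)=n-2$. The mouth modules of an inhomogeneous tube are exceptional. Their rank vectors are independent, and their sum is a multiple of $\delta$. The mouth vectors of all these tubes, together with $\delta$, span $\delta^\perp$.
\item[(T3)] Indecomposable $\tH$-modules have roots as rank vectors. Each positive real root in $\delta^\perp$ is the rank vector of an indecomposable in an inhomogeneous tube, and has the same value of $q$ as the mouth modules of that tube.
\end{enumerate}
We call an inhomogeneous tube \emph{long} if its mouth modules have $q\geq2$. By (T3), a long tube exists if and only if $\delta^\perp$ contains a real root with $q\geq2$.

\begin{prop}\label{prop:affine}
For affine $C$, we have $\mathcal R(H)\subseteq\Phi^+(C)$ if and only if $\tH$ has no long tube.
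\end{prop}

\begin{proof}
In a long tube, take a mouth module, of rank vector $x$. Take also the indecomposable whose regular composition factors are the other mouth modules, each occurring once; let $y$ be its rank vector. These two modules are exceptional and orthogonal. Since $x+y\in\Q\delta$, they satisfy (\ref{equ:pair}) with $b=1$.

Suppose that $z=x+r(x+y)$ is a root with $r>0$. It is real and lies in $\delta^\perp$, so it belongs to a tube. As $\langle z,x\rangle>0$, this is the given tube. The mouth vectors are independent, so $r\in\Z$. Hence Proposition~\ref{prop:nonroot} applies.

Conversely, assume that no tube is long. Let $\mathcal E$ be the set of modules $X_H$, where $X$ runs over the mouth modules of the inhomogeneous tubes. By (F2), (F4) and Lemma~\ref{lem:hom}, they are regular and pairwise orthogonal, they have endomorphism ring $\K$, and $\tau$ permutes them.

Let $\mathcal W$ be the category of $H$-modules $N$ with $\langle\delta,N\rangle=0$ and $\langle\delta,U\rangle\leq0$ for all submodules $U$. It is an exact abelian subcategory closed under extensions. It contains every regular module $N$. Indeed, all $\phi^k(\rk N)$ are nonnegative, and $\langle\sI_k,U\rangle\leq0$ for $U\subseteq N$; both conditions then follow from (T1).

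Each $E\in\mathcal E$ is simple in $\mathcal W$. For if $U\subsetneq E$ lies in $\mathcal W$, then $\Hom(E',U)=0$ for all $E'\in\mathcal E$. So $\langle E',U\rangle=-\dim\Hom(U,\tau E')$. Summing over the $\tau$-orbit of $E$ gives a multiple of $\langle\delta,U\rangle=0$. Thus $\Hom(U,E)=0$, that is, $U=0$.

For any simple object $S$ of $\mathcal W$ and any $E\in\mathcal E$, we have
$$\Ext^1(E,S)\simeq\DD\Hom(S,\tau E),\qquad\Ext^1(S,E)\simeq\DD\Hom(\tau^{-1}E,S).$$
So each $\tau$-orbit in $\mathcal E$ generates a block of $\mathcal W$. The Ext-quiver of this block is an oriented cycle, and hence the block is serial.

Let $N$ be an indecomposable regular $H$-module. If $N$ lies in one of these blocks, it is uniserial with composition factors $E,\tau E,\tau^2E,\dots$. It then has the rank vector of an indecomposable in a tube of $\tH$, which is a root. Otherwise $\langle E,N\rangle=0$ for all $E\in\mathcal E$. By (T2), $\langle-,N\rangle$ vanishes on $\delta^\perp$. So $q(N)=0$, and $\rk N$ is a positive multiple of $\delta$.
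\end{proof}

\begin{lem}\label{lem:table}
Let $C$ be affine, with $n\geq3$ and $D$ not the identity. Then $\tH$ has no long tube if and only if condition (4) of Theorem~C holds.
\end{lem}

\begin{proof}
By (T2), an inhomogeneous tube exists. It is long if all $c_i\geq2$. Otherwise $C$ is non-symmetric and $D$ is minimal, which leaves the nine families below. All their graphs are trees. Reversing the arrows at a sink $k$ transforms the Euler form by the reflection $s_k$, which fixes $\delta$. So the existence of a long tube does not depend on the orientation.

We orient paths as $1\to2\to\dots\to n$. In the two forks, marked by a semicolon, both $1$ and $2$ point to $3$, followed by $3\to\dots\to n$. The table is checked with the formula $\langle\delta,\alpha_k\rangle=c_k(\delta_k-\sum_{j\to k}|c_{kj}|\delta_j)$.
$$\begin{array}{llll}
D&\delta&\text{real roots in }\delta^\perp&q\\ \hline
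(1,2,\dots,2,1)&(1,\dots,1)&\alpha_2&2\\
(1,2,\dots,2,4)&(2,\dots,2,1)&\alpha_2&2\\
(2,2;2,\dots,2,1)&(1,1;2,\dots,2)&\alpha_3&2\\
(1,1;1,\dots,1,2)&(1,1;2,\dots,2,1)&\delta+\alpha_1-\alpha_2&2\\
(1,1,1,2,2)&(1,2,3,2,1)&2\alpha_3+\alpha_4&2\\
(2,2,2,1,1)&(1,2,3,4,2)&\alpha_2+\alpha_3+2\alpha_4&2\\
(1,1,3)&(1,2,1)&3\alpha_2+\alpha_3&3\\
(2,1,\dots,1,2)&(1,2,\dots,2,1)&\alpha_2,\dots,\alpha_{n-1}&1\\
(3,3,1)&(1,2,3)&\alpha_2+\alpha_3&1
\end{array}$$
The first seven families have a long tube. In each of the last two, the $n-2$ listed roots belong to a single tube, since different tubes are orthogonal for the Euler form. Together with $\delta$ they are independent, so this tube has rank at least $n-1$. By (T2) it is the only inhomogeneous tube, and it is not long.
\end{proof}

\begin{proof}[Proof of Theorem~C]
By Theorem~B, we only have to decide whether $\mathcal R(H)\subseteq\Phi^+(C)$. This holds in Dynkin type by (F3). If $D$ is the identity, then $H$ is a path algebra, and it holds by Lemma~\ref{lem:Kac}.

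Let $n=2$ with $C$ not Dynkin, and let $x$ be the rank vector of an indecomposable regular module. All $\phi^kx$ are nonnegative. Each coordinate of $s_i\phi^kx$ is a coordinate of $\phi^kx$ or of $\phi^{k\pm1}x$. So the whole Weyl group orbit of $x$ is nonnegative. An element of minimal height in this orbit lies in the fundamental set, and hence $x$ is an imaginary root \cite[Theorem~5.4]{Kac}.

It remains to consider non-Dynkin $C$ with $n\geq3$ and $D$ not the identity. If $C$ is affine, we apply Proposition~\ref{prop:affine} and Lemma~\ref{lem:table}. If $C$ is indefinite, then $\tH$ is wild and $\det\tH>1$. The inclusion then fails by Propositions~\ref{prop:wild} and~\ref{prop:nonroot}.
\end{proof}

\end{document}
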